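\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\begin{center}
{\large\bf Hadamard's Problem for Scalar Wave Equations\\ on Space-Times with Boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
ABSTRACT -- We prove that a Dirichlet or Robin problem for a scalar wave equation satisfies Huygens' principle if and only if it arises by the method of images from a mirror-symmetric Huygens equation. We find all such problems for the wave equation in Minkowski space and for all equations on space-times of Petrov type N.
\end{quote}

\begin{quote}
R\'ESUM\'E -- Un probl\`eme de Dirichlet ou de Robin pour une \'equation d'ondes scalaire v\'erifie le principe de Huygens si et seulement s'il provient, par la m\'ethode des images, d'une \'equation de Huygens invariante par une r\'eflexion.
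\end{quote}

\section{Introduction}

We study Huygens' principle for the mixed problem
\begin{equation}\label{P}
Pu:=\Box u+A^\mu\partial_\mu u+Cu=f\ \text{ in }M,\qquad Bu=\varphi\ \text{ on }\Sigma ,
\end{equation}
where
\begin{equation}\label{B}
Bu=u\quad\text{(Dirichlet)}\qquad\text{or}\qquad Bu=\partial_\nu u+\beta u\quad\text{(Robin)}.
\end{equation}
Here $M$ is a space-time of dimension $n\ge3$ with metric $g$ of signature $(-,+,\dots,+)$. Its boundary $\Sigma$ is timelike, $\nu$ is the inward unit normal, and $\Box$ is the wave operator of $g$. All coefficients are real and $C^\infty$, and all statements are local near $\Sigma$.

A {\it ray} is a null geodesic that may be reflected at $\Sigma$ or run along it. Precisely, take coordinates $(x,r)$ with $M=\{r\ge0\}$ and dual variables $(\xi,\zeta)$. A ray is a curve in $M$ carrying a bounded, measurable, non-zero null covector, such that $x,r,\xi$ are Lipschitz and satisfy Hamilton's equations for $\frac12g^{-1}$ almost everywhere. The equation for $\zeta$ is imposed only where $r>0$. Up to parametrization, this notion depends only on the conformal class of $g$.

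Problem (\ref{P}) satisfies {\it Huygens' principle} if each point of $\Sigma$ has a neighborhood $U$ with the following property. For smooth data $f,\varphi$ compactly supported in $U$, the retarded solution vanishes at every point of $U$ that cannot be reached from their supports by a future-directed ray. {\it Hadamard's problem} for (\ref{P}) asks for all operators, boundaries and boundary conditions with this property. Two problems are called {\it equivalent} if they are related by the following operations, which preserve the property:

\medskip
\noindent a) a change of coordinates;\\
b) multiplication of $P$ or $B$ by a positive function;\\
c) multiplication of the unknown by a positive function.
\medskip

Without a boundary the problem goes back to Hadamard \cite{Had}, who showed that the dimension must be even. Huygens equations that are not equivalent to the ordinary wave equation were found by Stellmacher \cite{St} for $n\ge6$. For $n=4$, G\"unther \cite{Gu65} showed that $\Box u=0$ is a Huygens equation on every plane wave
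\begin{equation}\label{pw}
ds^2=2\,dv\,dw+H_{ij}(w)z^iz^j\,dw^2+(dz^1)^2+(dz^2)^2 .
\end{equation}
Carminati and McLenaghan \cite{CM} and McLenaghan and Walton \cite{MW} proved a converse:
\begin{quote}\it
Every scalar Huygens equation on a four-dimensional space-time of Petrov type N is locally equivalent to $\Box u=0$ on a plane wave (\ref{pw}).
\end{quote}

With a boundary, examples come from the method of images, whose scope for plane walls was studied by Keller \cite{Ke}. In the elliptic setting, Ebenfelt and Khavinson \cite{EK} related point-to-point reflection of harmonic functions to Huygens' principle. These works concern explicit reflection formulas. We know of no earlier answer to the question whether a reflected wave can be free of a tail when no such formula exists. Our main result is that it cannot.

\begin{theorem}\label{main}
Problem (\ref{P}) satisfies Huygens' principle if and only if $n$ is even and, near each point of $\Sigma$, it is equivalent to a problem on $\{r\ge0\}$ of the following kind. The operator is the restriction of a smooth Huygens operator invariant under $(x,r)\mapsto(x,-r)$, and the boundary operator is $u$ or $\partial_ru$.
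\end{theorem}

Neither analyticity nor self-adjointness is assumed. Theorem \ref{main} gives explicit lists in the classical cases.

\begin{theorem}\label{flat}
Let $P=\Box$ in Minkowski space of even dimension $n\ge4$, and let $\Sigma$ be connected. Huygens' principle holds if and only if $\Sigma$ is part of a timelike hyperplane or of a hyperboloid $g(X-X_0,X-X_0)=R^2$, and the boundary condition is either the Dirichlet condition or the Robin condition with
\begin{equation}\label{beta}
\beta=\frac{n-2}{2(n-1)}\operatorname{div}\nu .
\end{equation}
In particular, a wall at rest must be plane.
\end{theorem}

\begin{theorem}\label{typeN}
On a four-dimensional space-time of Petrov type N, problem (\ref{P}) satisfies Huygens' principle if and only if it is locally equivalent to the Dirichlet or Neumann problem for $\Box$ on the half $z^1\ge0$ of a plane wave (\ref{pw}) with $H_{12}=0$.
\end{theorem}

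The proof extracts an infinite sequence of algebraic necessary conditions from the map that sends $\varphi$ to the remaining boundary value of $u$. The recursion for its symbol is of the kind used for boundary determination by Lee and Uhlmann \cite{LU} and, in Lorentzian signature, by Stefanov and Yang \cite{SY}. The symbol involves a square root, and changing the sign of that root corresponds to reflecting the operator in $\Sigma$. We show that Huygens' principle forces the part of the symbol that is even in the root to be a polynomial.

Section 2 gives a normal form and the necessary conditions. Section 3 excludes odd dimensions, and Section 4 completes the proof of Theorem \ref{main}. Theorems \ref{flat} and \ref{typeN} are proved in Section 5.

\section{Normal Form and Basic Equations}

Put $d=n-1$. Indices $a,b$ run over $0,\dots,d-1$, $\eta$ is the Minkowski metric of $\R^d$, and $I^+\subset\R^d$ is its open future cone.

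\begin{lemma}\label{normal}
Near any boundary point, (\ref{P}) is equivalent to a problem on $\{r\ge0\}$ with
\begin{equation}\label{nf}
P=\partial_r^2+h^{ab}(x,r)\partial_a\partial_b+b^a(x,r)\partial_a+c(x,r),
\qquad \partial_r\det(h^{ab})=O(r^\infty),
\end{equation}
and $B=1$ or $B=\partial_r+\beta(x)$. The transformation does not depend on $B$.
\end{lemma}

\pf Consider the equation $\operatorname{div}(|dr|^{n-2}\nabla r)=0$ with $r=0$ and $\partial_\nu r=1$ on $\Sigma$. On $\Sigma$ the coefficient of the second normal derivative is $n-1$, so the equation determines a formal Taylor series. By Borel's lemma some smooth $r$ solves it to infinite order at $\Sigma$.

Divide $P$ by $|dr|^2$. For the new metric we have $|dr|=1$ and $\Box r=O(r^\infty)$. Extend coordinates $x$ on $\Sigma$ so that they are constant along the gradient lines of $r$. The metric becomes $dr^2+h_{ab}dx^adx^b$, and $\Box r=\frac12\partial_r\log|\det(h_{ab})|$. Finally, a term $\alpha\,\partial_r$ in $P$ is removed by conjugation with $\exp(-\frac12\int_0^r\alpha\,dr)$. \hfill$\blacksquare$

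\medskip
Fix a boundary point $o$. After an affine change of $x$ we may assume that $o$ is the origin and $h(o)=\eta$. Modify the coefficients outside a small neighborhood of $o$, so that they are defined on the whole half-space and constant outside a compact set, with $h$ everywhere close to $\eta$. By finite propagation speed, this does not change solutions near $o$ whose data are supported near $o$.

We use the standard theory of these two mixed problems (\cite{Ik}; for the Dirichlet problem see also \cite[\S24.1]{Ho}). Smooth data vanishing in the past have a unique smooth solution vanishing in the past. On a bounded time interval and for data with given compact support, each $C^k$ norm of the solution is bounded by finitely many derivatives of the data. The constant is uniform when $h$ stays close to $\eta$ and the coefficients stay in a bounded subset of $C^\infty$.

Rescaling about $o$ gives the operators
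\begin{align*}
P_\e&=\partial_r^2+h^{ab}(\e x,\e r)\partial_a\partial_b+\e\, b^a(\e x,\e r)\partial_a+\e^2c(\e x,\e r),\\
B_\e&=1\quad\text{or}\quad \partial_r+\e\beta(\e x).
\end{align*}
Their Taylor series in $\e$ are $\sum\e^jP_j$ and $\sum\e^jB_j$, where $P_j$ and $B_j$ have polynomial coefficients. For $\varphi\in C_c^\infty(\R^d)$ let $u_\e$ be the retarded solution of $P_\e u_\e=0$, $B_\e u_\e=\varphi$.

\begin{lemma}\label{core}
Suppose that Huygens' principle holds and that $x_*-\supp\varphi\subset I^+$. Then $u_\e$ vanishes in a fixed neighborhood of $(x_*,0)$ for all small $\e$.
\end{lemma}

\pf In the unscaled coordinates a ray satisfies, almost everywhere,
\begin{equation}\label{ray}
\dot x^a=h^{ab}\xi_b,\qquad \dot\xi_a=-\tfrac12(\partial_ah)(\xi,\xi),\qquad \dot r=\zeta,\qquad \zeta^2+h(\xi,\xi)=0 .
\end{equation}
Thus $\xi$ is causal for $h$, and $|d\xi/dx^0|\le C|\xi|$. Consider a ray from $(\e y,0)$ to $(\e x,\e r)$, with $x,y,r$ bounded. It lasts a time $O(\e)$, so $dx/dx^0$ varies along it by $O(\e)$.

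If the ray does not meet $\Sigma$ again, it is a null geodesic, and $\eta(x-y,x-y)+r^2=O(\e)$. If it does, then between the two contacts it either stays in $\Sigma$ or attains a maximal distance from $\Sigma$. In both cases $h(\xi,\xi)=0$ at some point, so $\eta(x-y,x-y)=O(\e)$.

Hence we always have $\eta(x-y,x-y)+r^2\ge-C\e$. For small $\e$ this inequality fails when $y\in\supp\varphi$ and $(x,r)$ is near $(x_*,0)$. \hfill$\blacksquare$

\medskip
We now expand $u_\e$. For $\operatorname{Im}\xi_0\le-1$ and real $\xi_1,\dots,\xi_{d-1}$, define
\[
\rho=\sqrt{\eta^{ab}\xi_a\xi_b}\,,\qquad \operatorname{Re}\rho>0 .
\]
Then $|\rho|\ge1$. Let $\mathcal A$ be the ring of complex polynomials in $x,r,\xi,\rho,\rho^{-1}$. Since $\rho$ is not a rational function of $\xi$, the substitution $\rho\mapsto-\rho$ defines an automorphism $\sigma$ of $\mathcal A$.

\begin{lemma}\label{symbol}
There is a unique formal series $q=\sum\e^jq_j$, $q_j\in\mathcal A$, such that
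\begin{equation}\label{q}
P_\e(e^{ix\xi-r\rho}q)=0,\qquad B_\e(e^{ix\xi-r\rho}q)|_{r=0}=e^{ix\xi}.
\end{equation}
Moreover $u_\e\sim\sum\e^ju_j$ in $C^\infty$ on compact sets, where
\begin{equation}\label{uj}
u_j=(2\pi)^{-d}\int_{\operatorname{Im}\xi_0=-1}e^{ix\xi-r\rho}\,q_j\,\hat\varphi(\xi)\,d\xi .
\end{equation}
\end{lemma}

\pf Conjugating $P_0$ by the exponential gives
\[
L=\partial_r^2-2\rho\,\partial_r+\eta^{ab}(2i\xi_a\partial_b+\partial_a\partial_b).
\]
At order $\e^j$, (\ref{q}) prescribes $Lq_j$ in terms of $q_0,\dots,q_{j-1}$. It also prescribes the value at $r=0$ of $q_j$ or of $(\partial_r-\rho)q_j$.

On polynomials in $r$, the operator $\partial_r^2-2\rho\partial_r$ is onto and its kernel consists of the constants. Either boundary condition fixes the constant, because $\rho$ is invertible. The other terms of $L$ lower the degree in $x$. Descending induction on that degree gives existence and uniqueness.

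The integrals (\ref{uj}) converge with all derivatives for $r\ge0$. Letting $\operatorname{Im}\xi_0\to-\infty$ shows that they vanish at times earlier than $\supp\varphi$. They solve the successive flat mixed problems, so they are supported in the flat causal future of $\supp\varphi$. The difference $u_\e-\sum_{j\le J}\e^ju_j$ therefore solves the mixed problem for $P_\e,B_\e$ with data of size $O(\e^{J+1})$ in every $C^k$, on each bounded time interval. The estimates quoted above finish the proof. \hfill$\blacksquare$

\medskip
The boundary value of $u_\e$ that is not prescribed has the symbol $N=\sum\e^jN_j$, where
\begin{equation}\label{N}
\begin{array}{llll}
N=(\partial_r-\rho)q|_{r=0}, & q_0=1, & N_0=-\rho & \text{(Dirichlet)},\\[2pt]
N=q|_{r=0}, & q_0=-\rho^{-1}, & N_0=-\rho^{-1} & \text{(Robin)}.
\end{array}
\end{equation}
Write $N_j=\sum_\alpha x^\alpha N_{j\alpha}(\xi)$, and let $K_{j\alpha}$ be the inverse Fourier--Laplace transform of $N_{j\alpha}$. By Lemmas \ref{core} and \ref{symbol}, Huygens' principle implies that $\sum_\alpha x^\alpha K_{j\alpha}(x-y)=0$ for $x-y\in I^+$. Since $x$ and $x-y$ are independent variables, we obtain the necessary conditions
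\begin{equation}\label{nec}
K_{j\alpha}=0\quad\text{in }I^+\qquad\text{for all }j,\alpha .
\end{equation}

To evaluate them we use the distributions of Riesz \cite{Ri}. Put $S=-\eta(x,x)$. For every integer $k$, the inverse transform of $\rho^{-k}$ equals, in $I^+$,
\begin{equation}\label{riesz}
\gamma_k\,S^{(k-d)/2},\qquad
\gamma_k=\frac{2^{1-k}\pi^{1-d/2}}{\Gamma(\frac k2)\,\Gamma(1+\frac{k-d}2)} .
\end{equation}

\section{The case $n$ odd}

Here $d$ is even. For $k=\pm1$ both arguments of $\Gamma$ in (\ref{riesz}) are halves of odd integers, so $\gamma_{\pm1}\neq0$. By (\ref{N}), condition (\ref{nec}) fails for $j=0$. Thus Huygens' principle never holds in odd dimension.

\section{The case $n$ even}

Now $d\ge3$ is odd. We first prove that the problem is symmetric.

\begin{theorem}\label{even}
If a problem in the normal form (\ref{nf}) satisfies Huygens' principle, then all $r$-derivatives of odd order of $h^{ab}$, $b^a$ and $c$ vanish on $\Sigma$. In the Robin case, $\beta=0$.
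\end{theorem}

The following lemma makes (\ref{nec}) algebraic.

\begin{lemma}\label{parity}
Let $m$ be a polynomial in $\xi,\rho,\rho^{-1}$ whose inverse transform vanishes in $I^+$. Then $m+\sigma m$ is a polynomial in $\xi$.
\end{lemma}

\pf Write $m=p(\xi)\rho^{-2l}+\tilde p(\xi)\rho^{-2l-1}$ with polynomials $p,\tilde p$. By (\ref{riesz}), in $I^+$ the second term transforms into a rational function, and the first into $\sqrt S$ times a rational function. As $\sqrt S$ is not rational, each transform vanishes in $I^+$.

Decomposing $p$ into $\eta$-harmonic polynomials gives
\[
p\rho^{-2l}=\text{polynomial}+\sum_{k\ge1,\ s\ge0}Y_{ks}(\xi)\rho^{-2k},
\]
with $Y_{ks}$ harmonic and homogeneous of degree $s$. The transform of the polynomial is supported at the origin. For harmonic $Y$ of degree $s$ we have
\[
Y(\partial)S^\mu=\mu(\mu-1)\cdots(\mu-s+1)\,Y(dS)\,S^{\mu-s}.
\]
Here $\mu=k-d/2$ is not an integer, and $\gamma_{2k}\ne0$. Hence
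\[
\sum C_{ks}\,Y_{ks}(dS)\,S^{k-s}=0
\]
with non-zero constants $C_{ks}$. The $Y_{ks}(dS)$ are harmonic polynomials in $x$, so uniqueness of the harmonic decomposition gives $Y_{ks}=0$. Thus $m+\sigma m=2p\rho^{-2l}$ is a polynomial. \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{even}:} Let $P_\e^*$ be the formal operator obtained from $P_\e$ by replacing $r$ with $-r$. Let $B_\e^*$ be $1$ or $\partial_r-\e\beta(\e x)$. Applying $\sigma$ to (\ref{q}) and reflecting shows that the series of Lemma \ref{symbol} for this problem is
\[
q^*(x,r)=\pm(\sigma q)(x,-r),
\]
with the upper sign in the Dirichlet case. In both cases $N^*=-\sigma N$. By (\ref{nec}) and Lemma \ref{parity},
\begin{equation}\label{poly}
N_j-N_j^*\ \text{ is a polynomial in }\xi\quad\text{for every }j .
\end{equation}

Let $h_k,b_k,c_k$ be the $k$th $r$-derivatives of the coefficients on $\Sigma$, and put $c_{-1}=0$. We prove by induction on $j\ge1$ that, at every boundary point of the chart,
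\begin{equation}\label{ind}
h_j=0,\ \ c_{j-2}=0\quad(j\text{ odd}),\qquad\qquad b_{j-1}=0\quad(j\text{ even}).
\end{equation}
The first step will also give $\beta=0$.

Assume the earlier steps and choose any $o$. The quantities already treated vanish identically on $\Sigma$, and so do their tangential derivatives. Thus $P_i=P_i^*$, $B_i=B_i^*$ and $q_i=q_i^*$ for $i<j$. The operator $P_j-P_j^*$ has the $x$-independent symbol
\[
W=\begin{cases}
-\dfrac{2r^j}{j!}\,h_j^{ab}\xi_a\xi_b+\dfrac{2r^{j-2}}{(j-2)!}\,c_{j-2}, & j\text{ odd},\\[10pt]
\dfrac{2i\,r^{j-1}}{(j-1)!}\,b_{j-1}^a\xi_a, & j\text{ even},
\end{cases}
\]
where the coefficients are evaluated at $o$ and the term with $c_{-1}$ is omitted.

By the uniqueness argument in Lemma \ref{symbol}, $\delta=q_j-q_j^*$ is independent of $x$. It satisfies $(\partial_r-2\rho)\partial_r\delta=-Wq_0$. The only polynomial solution for $\partial_r\delta$ is $q_0\sum_k(2\rho)^{-k-1}\partial_r^kW$. Therefore $\partial_r\delta|_{r=0}=q_0M_j$, where
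\begin{equation}\label{M}
M_j=\begin{cases}
2(2\rho)^{-j-1}\bigl(4c_{j-2}\eta^{ab}-h_j^{ab}\bigr)\xi_a\xi_b, & j\text{ odd},\\[4pt]
2i(2\rho)^{-j}\,b_{j-1}^a\xi_a, & j\text{ even}.
\end{cases}
\end{equation}
This function is homogeneous of degree $1-j$ in $\xi$.

In the Dirichlet case $\delta|_{r=0}=0$, so $N_j-N_j^*=M_j$. In the Robin case $(\partial_r-\rho)\delta|_{r=0}$ equals $-2\beta(o)q_0$ for $j=1$ and zero for $j>1$. This gives
\[
N_1-N_1^*=-\rho^{-2}\bigl(M_1+2\beta(o)\bigr),\qquad N_j-N_j^*=-\rho^{-2}M_j\quad(j>1).
\]
A polynomial that is homogeneous of negative degree is zero. So (\ref{poly}) shows that $M_j=0$ for $j>1$ and that $M_1$ is constant. In the Robin case that constant is $-2\beta(o)$.

For even $j$ we conclude that $b_{j-1}=0$. For odd $j$ we conclude that $h_j^{ab}$ is a multiple of $\eta^{ab}$. As formal series at $x=0$,
\[
h(r)-h(-r)=\frac{2r^j}{j!}h_j+O(r^{j+2}),\qquad \det h(r)=\det h(-r),
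\]
the second relation by (\ref{nf}). Hence $\eta_{ab}h_j^{ab}=0$, and so $h_j=0$. Now (\ref{M}) gives $c_{j-2}=0$ if $j>1$, and $\beta(o)=0$ if $j=1$. This proves (\ref{ind}). \hfill$\blacksquare$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Suppose that Huygens' principle holds. By Section 3, $n$ is even. By Theorem \ref{even}, the even extension $\hat P$ of (\ref{nf}) has smooth coefficients, and $B$ is $1$ or $\partial_r$. It remains to show that $\hat P$ is a Huygens operator, also between points on opposite sides of $\Sigma$.

Denote the reflection by $Y\mapsto Y^*$. We work in a small invariant causal domain, contained in an invariant geodesically convex neighborhood. Write $C^+(Y)$ for the future null cone of $Y$ and $J^+(Y)$ for its causal future. We use the following classical facts \cite{Fr,Gu88}. In even dimension, the retarded Green function $\hat G(X,Y)$ agrees in the interior of $J^+(Y)$ with a function $V(X,Y)$ that is smooth up to the cone and solves $\hat PV=0$. If $V(\cdot,Y)$ vanishes on $C^+(Y)$, it vanishes in $J^+(Y)$. The operator is a Huygens operator if and only if $V=0$.

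First, every ray is now a folded null geodesic of the doubled space-time. Indeed $\partial_rh=O(r)$, so (\ref{ray}) gives $|\dot E|\le CE$ for $E=r^2+\zeta^2$. If $E\equiv0$, the ray is a null geodesic in the totally geodesic hypersurface $\Sigma$. Otherwise $E$ never vanishes, and the ray meets $\Sigma$ only in transversal reflections, which unfold smoothly.

Let $X,Y$ be interior points of $M$. The Green function of the mixed problem is
\[
\hat G(X,Y)\mp\hat G(X,Y^*),
\]
with the upper sign in the Dirichlet case. By hypothesis it vanishes off $C^+(Y)\cup C^+(Y^*)$.

Suppose that $X\in C^+(Y)$. A geodesic that is tangent to $\Sigma$ or meets it twice lies in $\Sigma$, so the geodesic from $Y$ to $X$ avoids $\Sigma$. It is the only causal curve from $Y$ to $X$. Hence $X\notin J^+(Y^*)$, since folding a causal curve from $Y^*$ to $X$ would give a second one. Approaching $X$ from inside the cone gives $V(X,Y)=0$.

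Suppose next that $X\in C^+(Y^*)$. The folded geodesic has a corner, so $X$ is interior to $J^+(Y)$. Approaching $X$ from outside $J^+(Y^*)$ gives $V(X,Y)=0$. Approaching it from inside gives $V(X,Y)\mp V(X,Y^*)=0$. Thus $V(X,Y^*)=0$.

By symmetry and continuity, $V(\cdot,Y)$ vanishes on the whole cone $C^+(Y)$ for every $Y\notin\Sigma$. It therefore vanishes in $J^+(Y)$, and by continuity $V=0$ everywhere. So $\hat P$ is a Huygens operator.

Conversely, let the problem be of the kind described in the theorem, and let $u$ be a retarded solution. Extend $u$ oddly in the Dirichlet case and evenly in the Neumann case. The extension $\hat u$ is retarded, and the distribution $\hat P\hat u$ is supported in the supports of the data and their mirror images. Hence $\hat u$ is supported on the future null geodesics issuing from that set. These fold to rays issuing from the supports of the data. \hfill$\blacksquare$

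\section{The flat and type N cases}

We use two consequences of Theorem \ref{even}. Since $h_1=0$, the boundary is totally geodesic for a conformal metric, and so it is totally umbilic for $g$. Since the normalization in Lemma \ref{normal} does not depend on $B$, at most one Robin coefficient is admissible for given $P$ and $\Sigma$.

\medskip
\noindent{\bf Proof of Theorem \ref{flat}:} A connected, timelike, totally umbilic hypersurface of Minkowski space is part of a hyperplane or of a hyperboloid as stated. For a hyperplane, Theorem \ref{main} applies to the Dirichlet and Neumann conditions.

For a hyperboloid put $s=g(X-X_0,X-X_0)^{1/2}=Re^{\pm r}$ and $\psi=s^{(n-2)/2}u$. The wave equation becomes
\[
\partial_r^2\psi+\Box_{dS}\psi-\tfrac14(n-2)^2\psi=0,
\]
where $\Box_{dS}$ is the wave operator of the unit hyperboloid. This Huygens equation is even in $r$. So the conditions $\psi=0$ and $\partial_r\psi=0$ are admissible, and the second is (\ref{beta}). No other Robin coefficient is possible, by uniqueness. \hfill$\blacksquare$

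\medskip
\noindent{\bf Proof of Theorem \ref{typeN}:} Sufficiency follows from \cite{Gu65} and Theorem \ref{main}. For necessity, $\hat P$ is a Huygens operator on a space-time of type N. By \cite{CM,MW} we may take it to be $\Box$ on (\ref{pw}).

At each point of $\Sigma$, the reflection in $\nu$ preserves the Weyl tensor. It therefore preserves the principal null direction, which is spanned by the parallel field $k=\partial_v$. As $\nu$ is spacelike, $k$ is tangent to $\Sigma$. The second fundamental form annihilates $k$ and is a multiple of the induced metric, so it vanishes. Thus $\nu$ is parallel along $\Sigma$.

Write $\nu=e^i\partial_i+\lambda k$. The covariant derivatives of the $\partial_i$ are multiples of $k$, so the unit vector $e$ is constant on $\Sigma$. After a rotation, $e=(1,0)$. The curvature satisfies $R(T,T')\nu=0$ for $T,T'$ tangent to $\Sigma$. Taking $T=\partial_2$ and $dw(T')\ne0$ gives $H_{12}=0$.

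The conormal of $\Sigma$ is $dz^1+\lambda\,dw$, so $\Sigma$ has an equation $z^1=s(w)$. Since $\Sigma$ is totally geodesic, $s''=H_{11}s$. The isometry
\[
z^1\mapsto z^1-s,\qquad v\mapsto v+s'z^1-\tfrac12ss'
\]
moves $\Sigma$ to $z^1=0$, and changing the sign of $z^1$ if necessary makes $M=\{z^1\ge0\}$. The Neumann condition is admissible there, so it is the only admissible Robin condition. \hfill$\blacksquare$

\section{Conclusion}

For scalar wave equations with Dirichlet or Robin conditions, the method of images accounts for every instance of Huygens' principle at a timelike boundary. Hadamard's problem with boundary is thereby reduced, in every dimension, to finding the mirror symmetries of Huygens equations without boundary. We have not classified the latter equations, and explicit lists were obtained only in the cases of Theorems \ref{flat} and \ref{typeN}. Systems, such as Maxwell's equations at a perfect conductor, and boundary conditions containing tangential derivatives remain to be considered.

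\begin{thebibliography}{99}

\bibitem{CM} J. Carminati and R. G. McLenaghan, An explicit determination of the Petrov type N space-times on which the conformally invariant scalar wave equation satisfies Huygens' principle, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 44} (1986), 115--153.

\bibitem{EK} P. Ebenfelt and D. Khavinson, On point to point reflection of harmonic functions across real-analytic hypersurfaces in $\R^n$, {\it J. Anal. Math.} {\bf 68} (1996), 145--182.

\bibitem{Fr} F. G. Friedlander, {\it The Wave Equation on a Curved Space-Time}, Cambridge University Press, 1975.

\bibitem{Gu65} P. G\"unther, Ein Beispiel einer nichttrivialen Huygensschen Differentialgleichung mit vier unabh\"angigen Variablen, {\it Arch. Rational Mech. Anal.} {\bf 18} (1965), 103--106.

\bibitem{Gu88} P. G\"unther, {\it Huygens' Principle and Hyperbolic Equations}, Academic Press, 1988.

\bibitem{Had} J. Hadamard, {\it Lectures on Cauchy's Problem in Linear Partial Differential Equations}, Yale University Press, 1923.

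\bibitem{Ho} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Ik} M. Ikawa, Mixed problems for hyperbolic equations of second order, {\it J. Math. Soc. Japan} {\bf 20} (1968), 580--608.

\bibitem{Ke} J. B. Keller, The scope of the image method, {\it Comm. Pure Appl. Math.} {\bf 6} (1953), 505--512.

\bibitem{LU} J. M. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, {\it Comm. Pure Appl. Math.} {\bf 42} (1989), 1097--1112.

\bibitem{MW} R. G. McLenaghan and T. F. Walton, An explicit determination of the non-self-adjoint wave equations on curved space-time that satisfy Huygens' principle. Part I: Petrov type N background space-times, {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 48} (1988), 267--280.

\bibitem{Ri} M. Riesz, L'int\'egrale de Riemann--Liouville et le probl\`eme de Cauchy, {\it Acta Math.} {\bf 81} (1949), 1--223.

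\bibitem{SY} P. Stefanov and Y. Yang, The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds, {\it Anal. PDE} {\bf 11} (2018), 1381--1414.

\bibitem{St} K. L. Stellmacher, Eine Klasse huyghenscher Differentialgleichungen und ihre Integration, {\it Math. Ann.} {\bf 130} (1955), 219--233.

\end{thebibliography}

\end{document}
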